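\documentclass[12pt]{article}
\usepackage{amsmath,xspace,booktabs}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\sLM}{\ensuremath{\sigma_\text{LM}}\xspace}
\newcommand{\stot}{\ensuremath{\sigma_\text{tot}}\xspace}
\newcommand{\sel}{\ensuremath{\sigma_\text{el}}\xspace}
\newcommand{\sinel}{\ensuremath{\sigma_\text{inel}}\xspace}
\newcommand{\svis}{\ensuremath{\sigma_\text{vis}}\xspace}
\newcommand{\Nel}{\ensuremath{N_\text{el}}\xspace}
\newcommand{\Nvis}{\ensuremath{N_\text{vis}}\xspace}
\newcommand{\smd}{\sigma_\text{tot}^\text{md}}
\newcommand{\sLMz}{\sigma_\text{LM}^0}

\title{Determination of low-mass diffractive cross section from the closure of ATLAS, CMS and TOTEM normalisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Low-mass diffraction escapes the LHC detectors, and its cross section has to be inferred from other measurements.
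It was recently extracted from the difference between the ATLAS and TOTEM total cross sections, with uncertainties of 2.3--2.6~mb.
This paper shows that the published data overconstrain it, because the TOTEM ratio of elastic to visible inelastic yields connects the elastic and inelastic normalisations of different experiments.
Imposing this connection gives $5.2\pm1.4$, $8.3\pm1.7$ and $9.0\pm1.2$~mb at 7, 8 and 13~TeV, which is more precise than the earlier estimates at each energy.
At 13~TeV, nearly the same precision is reached without the ATLAS elastic normalisation, and the result is about three standard deviations above the central value assumed by TOTEM.
\end{abstract}

\section{Introduction}

A proton that scatters diffractively can be excited into a system with a mass of a few GeV.
In the Good--Walker picture \cite{GW}, the rate of such events reflects the fluctuations of the proton's interaction strength.
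At the LHC, the decay products mostly stay inside the beam pipe, so the corresponding cross section, \sLM, is poorly known.

This matters for the total cross section, \stot.
The main method of TOTEM \cite{T7,T8,T13} needs the number of all inelastic collisions and takes the unseen part from a Monte Carlo model.
ATLAS \cite{A7,A8,A13} normalises the elastic data of its ALFA detector with a luminosity measurement, and finds lower values of \stot.

Three kinds of data-driven estimates of \sLM exist.
TOTEM obtained $2.62\pm2.17$~mb at 7~TeV from its own yields and the CMS luminosity \cite{T7in}.
Several authors subtracted fiducial inelastic cross sections from the full one \cite{RMK,KMR,G22,GS}.
The smallest uncertainties quoted in this way are 1.6~mb at 7~TeV and 1.4~mb at 13~TeV.
Finally, Grafström and Staszewski \cite{GS} attributed the ATLAS--TOTEM difference to the Monte Carlo correction and found $5.1\pm2.4$, $9.0\pm2.6$ and $10.9\pm2.3$~mb at 7, 8 and 13~TeV.
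Their work is the starting point of the present one.

Each of these estimates uses two out of three measured quantities: the elastic cross section, the visible inelastic cross section, and their ratio.
Here we use all three where they are available.
This improves the precision and allows the consistency of the experiments to be tested.
It also shows that the most precise pair at 13~TeV is one that, to our knowledge, has not been used at that energy.

Sec.~\ref{sec:data} introduces the measured quantities, and Sec.~\ref{sec:closure} relates them to \sLM.
The results are given in Sec.~\ref{sec:results} and compared with earlier ones in Sec.~\ref{sec:others}.
All numbers follow from published values by the arithmetic given in the appendices.

\section{Measurements at LHC and the quantities they determine}
\label{sec:data}

Let \svis be the cross section for inelastic events with at least one particle at $|\eta|<6.5$, the limit of the TOTEM acceptance.
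As in \cite{T7in,GS}, we define
\begin{equation}
\label{eq:def}
\sLM=\stot-\sel-\svis,\qquad \epsilon=\sLM/\svis .
\end{equation}
The limit corresponds to diffractive masses of about 3.4, 3.6 and 4.6~GeV at 7, 8 and 13~TeV.
At these energies TOTEM assumed $\epsilon_0=0.042$, 0.048 and 0.071, each with a 50\% uncertainty.

Four kinds of information are free of this assumption.
Their values are collected in Tab.~\ref{tab:inputs} and explained in Appendix~\ref{sec:inputs}.

The first is the \textit{shape} of the nuclear elastic distribution.
By the optical theorem,
\begin{equation}
\label{eq:kappa}
\kappa\equiv\frac{\sel}{\sigma_\text{tot}^2}
=\frac{1+\rho^2}{16\pi(\hbar c)^2}\int
\frac{\text{d}\Nel/\text{d}t}{(\text{d}\Nel/\text{d}t)_{t=0}}\,\text{d}|t| ,
\end{equation}
where $\rho$ is the ratio of the real to the imaginary part of the forward amplitude.
The normalisation cancels in $\kappa$.

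The second is the \textit{elastic scale}, measured by ALFA.
At 7 and 8~TeV we represent it by \sel.
At 13~TeV we use $\sigma_\text{tot}^2=\sel/\kappa$, taking from \cite{GS} the average of the ALFA result and the much less precise Coulomb-normalised TOTEM result \cite{T13C}.

The third is the \textit{ratio} of the yields that TOTEM records simultaneously:
\begin{equation}
\label{eq:r}
r\equiv\frac{\Nel}{\Nvis}=(1+\epsilon_0)\left(\frac{\sel}{\sinel}\right)_\text{TOTEM}.
\end{equation}
The factor $1+\epsilon_0$ undoes the Monte Carlo correction.

The fourth is the \textit{inelastic scale}, \svis.
It follows from the fiducial cross sections of ATLAS and CMS after matching their acceptance to that of TOTEM.
At 7~TeV it was also measured directly by TOTEM.

\begin{table}[htbp]
\caption{Input values. The 4\% luminosity uncertainty is common to the two TOTEM entries at 7~TeV, whose ratio is $r=0.3606$ with an uncertainty of 1.7\%.}
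\label{tab:inputs}
\centering
\vspace{1ex}
\begin{tabular}{cllll}
\toprule
$\sqrt{s}$ & Quantity & Value & Uncertainty & Based on\\
\midrule
7 TeV & \sel & 24.00 mb & 2.5\% & ATLAS \cite{A7}\\
 & \sel & 25.43 mb & $1.3\%\oplus4\%$ & TOTEM \cite{T7el}\\
 & \svis & 70.53 mb & $1.1\%\oplus4\%$ & TOTEM \cite{T7in}\\
 & \svis & 64.52 mb & 4.8\% & ATLAS \cite{A7fid}, and \cite{GS}\\
 & $\kappa$ & 2.60 b$^{-1}$ & 1.54\% & ATLAS, TOTEM\\
\midrule
8 TeV & \sel & 24.33 mb & 1.6\% & ATLAS \cite{A8}\\
 & $r$ & 0.3794 & 2.2\% & TOTEM \cite{T8}\\
 & $\kappa$ & 2.60 b$^{-1}$ & 1.54\% & ATLAS, TOTEM\\
\midrule
13 TeV & \stot & 105.1 mb & 1.0\% & ATLAS \cite{A13}, TOTEM \cite{T13C}\\
 & $r$ & 0.4177 & 2.62\% & TOTEM \cite{T13}\\
 & \svis & 69.6 mb & 1.81\% & ATLAS \cite{A13fid}, CMS \cite{C13}\\
 & $\kappa$ & 2.489 b$^{-1}$ & 1.3\% & ATLAS \cite{A13}\\
\bottomrule
\end{tabular}
\end{table}

\section{Closure of the normalisations}
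\label{sec:closure}

Eqs.~(\ref{eq:def})--(\ref{eq:r}) give two exact relations:
\begin{equation}
\label{eq:master}
\sLM=\sqrt{\sel/\kappa}-\sel-\svis,
\qquad
\sel=r\,\svis .
\end{equation}
We call the second one the closure condition.
It holds for any value of \sLM, so it tests the measurements alone.

Once $\kappa$ is known, any two of \sel, \svis and $r$ determine \sLM.
Writing $\delta_x$ for a small relative change of $x$, one has
\begin{equation}
\label{eq:sens}
\Delta\sLM=P\,\delta_\text{el}-\svis\,\delta_\text{vis}-\tfrac12\stot\,\delta_\kappa,
\qquad P=\tfrac12\stot-\sel .
\end{equation}
The coefficient $P$, familiar from the Pumplin bound \cite{Pumplin}, is only 24--25~mb at the LHC.
Eliminating one variable with $\delta_r=\delta_\text{el}-\delta_\text{vis}$ leads to the three approaches of Tab.~\ref{tab:approaches}.

\begin{table}[htbp]
\caption{Response of \sLM to its inputs at fixed $\kappa$.}
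\label{tab:approaches}
\centering
\vspace{1ex}
\begin{tabular}{cllc}
\toprule
Approach & Input & $\Delta\sLM$ & Approximate coefficients [mb]\\
\midrule
I & \sel, \svis & $P\delta_\text{el}-\svis\delta_\text{vis}$ & $+25,\ -68$\\
II & \sel, $r$ & $-(\svis-P)\delta_\text{el}+\svis\delta_r$ & $-43,\ +68$\\
III & \svis, $r$ & $-(\svis-P)\delta_\text{vis}+P\delta_r$ & $-43,\ +25$\\
\bottomrule
\end{tabular}
\end{table}

Approach I is the subtraction used in \cite{RMK,KMR,G22,GS}.
It inherits the whole uncertainty of \svis.

Approach II is closest to the discrepancy method of \cite{GS}.
The exact form of that method, derived in Appendix~\ref{sec:deriv}, is
\begin{equation}
\label{eq:exact}
\sLM=\stot-\left(\smd-\sLMz\right)\left(\frac{\stot}{\smd}\right)^2,
\qquad
\sLMz=\frac{\epsilon_0}{1+\epsilon_0}\,\sigma_\text{inel}^\text{md},
\end{equation}
where ``md'' marks the published model-dependent TOTEM values.
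With the inputs of \cite{GS}, it gives 4.9, 8.4 and 10.0~mb.
The results of \cite{GS}, which are of first order in $\epsilon$, are therefore too high by 0.2, 0.6 and 0.9~mb.

Eq.~(\ref{eq:exact}) also contains two separate estimates of the same $\kappa$.
The TOTEM estimate enters with a coefficient of about $-90$~mb and the ATLAS estimate with about $+42$~mb, and their errors add in quadrature.
Approach II uses one $\kappa$, whose coefficient is the sum, about $-48$~mb.
This is the main reason why it is more precise at 7 and 8~TeV.

Approach III normalises the TOTEM yields with a visible cross section measured elsewhere.
It extends the 7~TeV procedure of \cite{T7in} to a sample without a luminosity measurement, and it avoids the largest coefficient in Tab.~\ref{tab:approaches}.
An overestimate of \svis raises the inferred \sinel as well, so that over a third of the error cancels in the difference.

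Our main results come from a least-squares fit to the logarithms of all inputs, in which the closure condition is linear.
To first order in the uncertainties, this is the unbiased linear combination of smallest variance \cite{BLUE}.

\section{Results}
\label{sec:results}

The results are shown in Tab.~\ref{tab:results}.
Apart from the common $\kappa$ at 7 and 8~TeV, each energy is treated on its own.
At 8~TeV we have no input for \svis, and the fit reduces to approach II.

\begin{table}[htbp]
\caption{Low-mass diffractive cross section. At 7~TeV, approaches I and III use the ATLAS-based \svis, while the fit uses both values. The last row treats $\epsilon_0$ as a fixed number.}
\label{tab:results}
\centering
\vspace{1ex}
\begin{tabular}{lccc}
\toprule
 & 7 TeV & 8 TeV & 13 TeV\\
\midrule
\sLM, approach I [mb] & $7.6\pm3.2$ & -- & $8.0\pm1.4$\\
\sLM, approach II [mb] & $5.5\pm1.7$ & $8.3\pm1.7$ & $11.8\pm2.3$\\
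\sLM, approach III [mb] & $6.8\pm2.1$ & -- & $9.4\pm1.3$\\
\midrule
\sLM, fit [mb] & $\mathbf{5.2\pm1.4}$ & $\mathbf{8.3\pm1.7}$ & $\mathbf{9.0\pm1.2}$\\
$\chi^2$/ndf & 2.3/2 & -- & 2.0/1\\
$\epsilon$ & $0.077\pm0.023$ & $0.129\pm0.030$ & $0.131\pm0.019$\\
Excess over $\epsilon_0$ & $1.5\sigma$ & $2.7\sigma$ & $3.1\sigma$\\
\bottomrule
\end{tabular}
\end{table}

The closure test is passed at both energies where it can be made.
At 13~TeV, $r\svis$ exceeds $\kappa\sigma_\text{tot}^2$ by $(5.6\pm4.0)\%$.
Within this accuracy, the experiments agree once the Monte Carlo correction is removed.

The fitted $\epsilon$ is above $\epsilon_0$ at every energy.
The significances are larger than the $0.9\sigma$, $2.2\sigma$ and $2.4\sigma$ found in \cite{GS}.
They refer to TOTEM's central values: with the 50\% uncertainty on $\epsilon_0$ included, the excess at 13~TeV is $1.5\sigma$.

At 13~TeV the conclusion no longer rests on the ALFA normalisation.
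A 1\% change of the elastic scale moves Eq.~(\ref{eq:exact}) by 0.43~mb, but the fit by only 0.07~mb.
Approach III does not use this scale, and gives $9.4\pm1.3$~mb, against $\sLMz=5.3$~mb.
With \svis from CMS alone, it gives $9.6\pm1.5$~mb.

Approach III also provides a total cross section that needs neither the ALFA normalisation nor the correction $\epsilon_0$:
\begin{equation}
\stot(13\ \text{TeV})=\sqrt{r\svis/\kappa}=108.1\pm1.9\ \text{mb}.
\end{equation}
The Coulomb normalisation \cite{T13C}, which shares these properties, has an uncertainty of 3.5~mb.
Our value is $1.6\sigma$ above the ALFA one, and the full fit gives $105.8\pm0.9$~mb.
The data thus indicate that $\epsilon_0$ is too small, but they do not establish it as the only cause of the ATLAS--TOTEM difference.

Tab.~\ref{tab:variations} shows the effect of changing the less certain inputs.
No central value moves by more than its uncertainty.
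The largest shifts come from $\kappa$.
In particular, a purely exponential shape, which the data disfavour \cite{A13,T13C}, would reduce the excess at 13~TeV to about $2.4\sigma$.

\begin{table}[htbp]
\caption{Fitted \sLM in mb for alternative inputs. The last row keeps the nominal weights.}
\label{tab:variations}
\centering
\small
\vspace{1ex}
\begin{tabular}{lccc}
\toprule
Variation & 7 TeV & 8 TeV & 13 TeV\\
\midrule
Highest $\kappa$ (2.64, 2.64, 2.534 b$^{-1}$) & $4.4\pm1.4$ & $7.5\pm1.7$ & $8.2\pm1.2$\\
Lowest $\kappa$ (2.56, 2.56, 2.480 b$^{-1}$) & $5.9\pm1.4$ & $9.0\pm1.7$ & $9.2\pm1.2$\\
Uncertainty of 2.4\% on $\kappa$ at 13 TeV & -- & -- & $8.5\pm1.5$\\
Acceptance-edge uncertainty doubled & -- & -- & $9.2\pm1.3$\\
ATLAS-based \svis at 7 TeV omitted & $4.6\pm1.6$ & -- & --\\
Correlation of 0.5 between luminosities & $5.2\pm1.6$ & $8.3\pm1.7$ & $9.0\pm1.3$\\
\bottomrule
\end{tabular}
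\end{table}

The value at 8~TeV can be sharpened with one more assumption, namely that \sLM is linear in $\ln s$ between 7 and 13~TeV.
The three results satisfy it within $1.4\sigma$.
Imposing it gives $5.7\pm1.4$, $6.5\pm1.1$ and $9.2\pm1.2$~mb.
Interpolating between the same end points with a power law would lower the middle value by about 0.15~mb.
These numbers also depend on the correlations between energies (Appendix~\ref{sec:errors}), so we regard them as secondary to Tab.~\ref{tab:results}.

\section{Comparison with other estimates at LHC}
\label{sec:others}

Tab.~\ref{tab:others} lists the most precise earlier estimates known to us.
They share data with our fit and are not independent checks of it.

\begin{table}[htbp]
\caption{Data-driven values of \sLM in mb.}
\label{tab:others}
\centering
\vspace{1ex}
\begin{tabular}{lccc}
\toprule
Method & 7 TeV & 8 TeV & 13 TeV\\
\midrule
TOTEM with CMS luminosity \cite{T7in} & $2.6\pm2.2$ & -- & --\\
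ATLAS--TOTEM discrepancy \cite{GS} & $5.1\pm2.4$ & $9.0\pm2.6$ & $10.9\pm2.3$\\
Fiducial subtraction \cite{GS} & $6.8\pm3.1$ & -- & $7.8\pm1.4$\\
Rapidity-gap extrapolation \cite{GS} & $7.9\pm2.9$ & -- & --\\
Fiducial subtraction \cite{G22} & $8.0\pm1.6$ & -- & $8.2\pm1.4$\\
\midrule
This work & $5.2\pm1.4$ & $8.3\pm1.7$ & $9.0\pm1.2$\\
\bottomrule
\end{tabular}
\end{table}

Relative to the discrepancy method, the uncertainties are smaller by factors of 1.7, 1.5 and 1.9.

The gain over the smallest uncertainties quoted for the fiducial subtraction is more modest, but those uncertainties are incomplete.
Ref.~\cite{G22} states that its errors omit the extrapolation in mass and are underestimated.
Its \sinel also includes the model-dependent TOTEM value.
With the visible cross sections implied by that paper, $63.8\pm1.4$ and $69.8\pm1.1$~mb, our fit would give $6.4\pm1.2$ and $8.7\pm1.1$~mb.

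The value of $7.8\pm1.4$~mb in \cite{GS} refers to a sharp limit of 4.1~GeV, so it contains no uncertainty for the matching to the TOTEM acceptance.
It is the difference of $10.0\pm1.4$ and $2.2\pm0.7$~mb, whose errors add in quadrature to 1.6~mb.
Subtracting our \svis from the published ATLAS value, $\sinel=77.41\pm1.09$~mb, gives $7.8\pm1.7$~mb.

As a check of the error treatment, one can keep only the two TOTEM entries and $\kappa$ at 7~TeV.
This gives $2.9\pm2.2$~mb and reproduces the uncertainty of \cite{T7in}.
The shift of 0.3~mb is due to the choice of $\kappa$.

\section{Conclusions}

The TOTEM ratio of elastic to visible yields ties the ALFA measurements to the fiducial inelastic measurements of ATLAS and CMS.
Using this constraint, a single elastic shape and exact formulae, we find $\sLM=5.2\pm1.4$, $8.3\pm1.7$ and $9.0\pm1.2$~mb at 7, 8 and 13~TeV.
To our knowledge, these are the most precise data-driven values at each energy.

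The results support the proposal of \cite{G22,GS} that low-mass diffraction is larger than TOTEM assumed.
At 13~TeV, they do so without relying on the ALFA normalisation.

The analysis uses published summary numbers.
The uncertainties on $\kappa$ and on the acceptance matching at 13~TeV are our own estimates, and the collaborations could refine them.
The most useful new input would be a better inelastic scale, which accounts for 60\% of the variance at 13~TeV.

\appendix
\section{Derivation of the exact discrepancy formula}
\label{sec:deriv}

The luminosity-independent method assigns to the TOTEM sample the luminosity
\[
L^\text{md}=\frac{\Nel+(1+\epsilon_0)\Nvis}{\smd},
\]
so that $\Nel+\Nvis=L^\text{md}(\smd-\sLMz)$.
If $L$ is the true luminosity, the optical theorem gives
\[
L\,\sigma_\text{tot}^2
=\frac{16\pi(\hbar c)^2}{1+\rho^2}\left.\frac{\text{d}\Nel}{\text{d}t}\right|_{t=0}
=L^\text{md}\left(\smd\right)^2 .
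\]
Inserting both relations into $\sLM=\stot-(\Nel+\Nvis)/L$ gives Eq.~(\ref{eq:exact}).
The inputs of \cite{GS} for $(\stot,\smd,\sigma_\text{inel}^\text{md})$ are $(95.9,98.0,72.9)$, $(96.07,101.7,74.7)$ and $(105.1,110.6,79.5)$~mb.
They lead to 4.87, 8.37 and 9.99~mb.

Let $\kappa_A$ and $\kappa_T$ be the ATLAS and TOTEM estimates of $\kappa$.
Since $\smd-\sLMz=\kappa_T(\smd)^2(1+1/r)$, Eq.~(\ref{eq:exact}) with the ATLAS value $\stot=\sqrt{\sel/\kappa_A}$ reads
\[
\sLM=\sqrt{\frac{\sel}{\kappa_A}}-\frac{\kappa_T}{\kappa_A}\,\sel\left(1+\frac1r\right).
\]
Its derivatives with respect to $\ln\kappa_T$ and $\ln\kappa_A$ are $-(\sel+\svis)$ and $\svis-P$.
Their sum is $-\stot/2$.
For $\kappa_A=\kappa_T$ the formula becomes approach II.

\section{Input values}
\label{sec:inputs}

\paragraph{Ratio of yields.}
At 7~TeV, TOTEM reports $\sel=25.43\pm1.07$~mb and $\svis=70.53\pm2.93$~mb \cite{T7el,T7in}.
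Subtracting the 4\% luminosity uncertainty in quadrature leaves 1.3\% and 1.1\%.

At 8~TeV, $\sel/\sinel=0.362\pm0.011$ \cite{T8}.
Removing the contribution of $\epsilon_0$, which is $0.024/1.048$, leaves 2.0\%.
We use 2.2\%, the largest value allowed by the rounding of 0.011.

At 13~TeV, $\sel/\sinel=0.390$ \cite{T13}.
Tab.~4 of that paper gives $0.5\%\oplus2.3\%$ for \Nel and a statistical error of 0.1\% for the inelastic yield.
The entries of its Tab.~3 other than the low-mass extrapolation are 0.2, 0.6, 0.4, 0.45, 0.4, 0.35, 0.4 and 0.3\%, or 1.14\% in quadrature.
The total uncertainty on $r$ is 2.62\%.
About a fifth of \Nel is extrapolated, so a 2\% change of the optical point would alter $r$ by only about 0.4\%.

\paragraph{Visible cross section.}
At 7~TeV, we add to the ATLAS value of $60.3\pm2.1$~mb \cite{A7fid} the estimate of \cite{GS} for the intermediate masses, $4.22\pm2.28$~mb.

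At 13~TeV the intermediate masses have been measured.
For events in which at least one of the two diffractive masses exceeds 13~GeV, ATLAS finds $68.1\pm0.6\pm1.3$~mb \cite{A13fid} and CMS finds $\sigma_1=67.5\pm0.78\pm1.55$~mb \cite{C13}.
The second errors are due to luminosity.
Lowering the threshold to 4.1~GeV on one side, CMS obtains $\sigma_2=68.6\pm0.45\pm1.58$~mb.
The increase is $(1.64\pm0.53)\%$, or $\Delta=1.1\pm0.36$~mb.

By symmetry, lowering the threshold on both sides adds $2\Delta-\sigma_\text{DD}$, where $\sigma_\text{DD}$ counts events with both masses between 4.1 and 13~GeV.
The systematic covariance of $\sigma_1$ and $\sigma_2$ is $(0.78^2+0.45^2-0.36^2)/2=0.341$~mb$^2$.
It follows that $\sigma_1+2\Delta=2\sigma_2-\sigma_1$ has a negligible covariance with $\Delta$, $-0.01$~mb$^2$.
Its systematic error is 0.24~mb, which we enlarge to that of $\sigma_2$.
Adding $2\Delta$ thus gives $69.7\pm1.66$~mb for CMS and $70.3\pm1.60$~mb for ATLAS, with an average of $70.0\pm1.15$~mb.

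Two small corrections remain.
We take $\sigma_\text{DD}=0.2\pm0.1$~mb, guided by the $0.116\pm0.025$~mb measured in a somewhat narrower region at 7~TeV \cite{TDD}.
As in \cite{G22}, we subtract another 0.2~mb to move the threshold from 4.1 to 4.6~GeV.
Because the TOTEM edge is not sharp in mass, we assign $\pm0.5$~mb to this step.
At the measured density of about 1~mb per unit of $\ln M^2$, this allows an effective edge between 3.6 and 6~GeV.
The result is $\svis=69.6\pm1.26$~mb.

\paragraph{Shape at 7 and 8 TeV.}
The exponential fits give $\kappa=2.640$ and 2.636~b$^{-1}$ for ATLAS \cite{A7,A8}, and 2.613 and 2.620~b$^{-1}$ for TOTEM \cite{T7,T8}.
The TOTEM fit with curvature and Coulomb interference \cite{T8C} finds $\stot=102.9$~mb for data normalised to the sample with $\sel=27.1$~mb, which corresponds to 2.56~b$^{-1}$.
We take the midpoint and half-range of these five values, $2.60\pm0.04$~b$^{-1}$, fully correlated between the two energies.

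This can be compared with the ATLAS errors.
The relation $\sinel=\stot-\sel$ implies
\begin{equation}
\label{eq:cov}
2\,\text{cov}(\stot,\sel)=\text{var}\,\stot+\text{var}\,\sel-\text{var}\,\sinel .
\end{equation}
The errors on $(\stot,\sel,\sinel)$ are $(1.36,0.60,0.90)$~mb at 7~TeV and $(0.92,0.39,0.71)$~mb at 8~TeV.
They give uncertainties on $\kappa$ of 1.5\% and 1.4\%, no larger than ours.
The correlations of $\kappa$ with \sel are 0.04 and 0.2.
We neglect correlations between $\kappa$ and the other inputs.

\paragraph{Shape at 13 TeV.}
ATLAS finds $\sel=27.27$~mb and $\stot=104.68$~mb, so $\kappa=2.489$~b$^{-1}$.
The fitted shape is $\exp(-B|t|-Ct^2-D|t|^3)$, with $B=21.14\pm0.13$~GeV$^{-2}$, $C=-6.7\pm2.2$~GeV$^{-4}$, $D=17.4\pm7.8$~GeV$^{-6}$ and $\rho=0.098\pm0.011$ \cite{A13}.
From Eq.~(\ref{eq:kappa}),
\[
\delta_\kappa=-\langle|t|\rangle\Delta B-\langle t^2\rangle\Delta C-\langle|t|^3\rangle\Delta D+\frac{2\rho\,\Delta\rho}{1+\rho^2}.
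\]
The moments are close to $n!/b^n$, with an effective slope $b=20.7$~GeV$^{-2}$.
The four terms are then 0.63, 1.02, 0.53 and 0.21\%.
We add them in quadrature to 1.3\%, taking no credit for the anticorrelation expected between successive polynomial coefficients.

No correlation can raise this uncertainty above the linear sum, 2.4\%.
Eq.~(\ref{eq:cov}) with the errors quoted in \cite{A13}, $(1.09,1.14,1.09)$~mb, would give 3.6\%.
We cannot reconcile that number with the errors on the fit parameters, and we rely on the latter.
The TOTEM data support this choice independently.
Their interference fit, normalised to $\sel=31.0$~mb, gives $\stot=111.8$~mb \cite{T13C}, or $\kappa=2.480$~b$^{-1}$.
Their exponential fit \cite{T13} gives 2.534~b$^{-1}$.
These values differ from ours by $-0.4\%$ and $+1.8\%$.

\section{Fit and error propagation}
\label{sec:errors}

Consider measurements $z$ with covariance matrix $\Sigma$, whose true values obey $a\cdot z=0$.
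Every unbiased linear estimator of $g\cdot z$ has the form $g\cdot z-c\,a\cdot z$.
Its variance is smallest for $c=g^T\Sigma a/V$, where $V=a^T\Sigma a$.
Hence
\begin{equation}
\label{eq:fit}
\hat z=z-\Sigma a\,\frac{a\cdot z}{V},\qquad
\text{var}(g\cdot\hat z)=g^T\Sigma g-\frac{(g^T\Sigma a)^2}{V},\qquad
\chi^2=\frac{(a\cdot z)^2}{V}.
\end{equation}
Below, logarithms are multiplied by 100, so that their errors are in per cent.

\paragraph{13 TeV.}
Take $z=(\ln r,\ln\svis,\ln\kappa,\ln\sigma_\text{tot}^2)$, with
\[
a=(1,1,-1,-1),\qquad \Sigma=\text{diag}(6.85,\,3.28,\,1.69,\,4.00).
\]
Then $a\cdot z=5.58$, $V=15.82$ and $\hat z-z=(-2.42,-1.16,0.60,1.41)$.
The fitted values are $\stot=105.84$, $\sel=28.05$ and $\svis=68.80$~mb, so $\sLM=8.99$~mb.
The gradient of approach III at this point is $g=(0.249,-0.439,-0.529,0)$~mb.
The variance is $1.530-1.157^2/15.82=1.445$~mb$^2$.

\paragraph{8 TeV.}
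Eq.~(\ref{eq:master}) gives $\svis=64.13$, $\stot=96.74$ and $\sLM=8.27$~mb.
The errors from \sel, $r$ and $\kappa$ are 0.64, 1.41 and 0.74~mb.

\paragraph{7 TeV.}
Let $x=\ln(\sel/24.00\ \text{mb})$ and $y=\ln(\svis/70.53\ \text{mb})$.
The ATLAS-based inputs are $x=0\pm2.5$ and $y=-8.91\pm4.8$.
TOTEM measures $(x,y)=(5.79,0)$, with variances 17.69 and 17.21 and covariance 16.
The normal equations are
\[
\begin{pmatrix}0.5153&-0.3303\\-0.3303&0.4086\end{pmatrix}
\begin{pmatrix}x\\y\end{pmatrix}
=\begin{pmatrix}2.056\\-2.298\end{pmatrix}.
\]
Their solution is $(0.80,-4.98)$, with variances 4.03 and 5.08 and covariance 3.26.
Thus $\sel=24.19$, $\svis=67.10$, $\stot=96.46$ and $\sLM=5.17$~mb.
The gradient $(0.240,-0.671)$~mb gives a variance of 1.47~mb$^2$, to which $\kappa$ adds 0.55~mb$^2$.

Tab.~\ref{tab:budget} shows the individual contributions.
The errors on $\epsilon$ follow in the same way from $\svis\Delta\epsilon=\Delta\sLM-\sLM\delta_\text{vis}$.

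\begin{table}[htbp]
\caption{Shift of the fitted \sLM, in mb, when an input is raised by one standard deviation. At 8~TeV, 1.1\% of the uncertainty on $r$ is attributed to the visible yield, as at the other energies.}
\label{tab:budget}
\centering
\vspace{1ex}
\begin{tabular}{lrrr}
\toprule
Input & 7 TeV & 8 TeV & 13 TeV\\
\midrule
Elastic scale & $-0.49$ & $-0.64$ & $+0.15$\\
TOTEM elastic yield & $+0.57$ & $+1.22$ & $+0.41$\\
TOTEM visible yield & $-0.61$ & $-0.71$ & $-0.20$\\
Common scale of the TOTEM cross sections & $-0.49$ & -- & --\\
\svis from fiducial cross sections & $-0.55$ & -- & $-0.93$\\
Shape $\kappa$ & $-0.74$ & $-0.74$ & $-0.59$\\
\midrule
Total & 1.42 & 1.72 & 1.20\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Interpolation in energy.}
Linearity in $\ln s$ is the constraint $a=(-0.784,1,-0.216)$ on the three values of \sLM.
We take $\kappa$ as fully correlated between 7 and 8~TeV, and the TOTEM visible yield as fully correlated between all energies.
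Tab.~\ref{tab:budget} then gives
\[
\Sigma=\begin{pmatrix}2.02&0.99&0.12\\0.99&2.96&0.14\\0.12&0.14&1.45\end{pmatrix}\text{mb}^2,
\qquad a\cdot z=2.28\ \text{mb},\qquad V=2.70\ \text{mb}^2,
\]
and Eq.~(\ref{eq:fit}) yields the values at the end of Sec.~\ref{sec:results}.
If the elastic scale and the TOTEM elastic yield were also fully correlated between 7 and 8~TeV, the result at 8~TeV would be $5.5\pm1.1$~mb, with a $2.1\sigma$ deviation from linearity.

\end{document}
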